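# A short proof of the Kolmogorov and Yaglom limits for non-local branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the limit theorems of Horton, Kyprianou, Martín-Chávez, Powell and Rivero for non-local branching Markov processes and superprocesses with finite variance. One scaling limit of the nonlinear semigroup follows from dominated convergence. Concavity turns it into Kolmogorov's estimate, and the Yaglom and gamma limits are then immediate. The proof treats both models together and needs no change of measure, moment asymptotics or ratio limit theorem. It replaces an irreducibility hypothesis by positivity of the variance, and for particle systems it proves almost sure extinction instead of assuming it. For superprocesses, extinction must be assumed from every finite initial measure: we show that the theorem is false if it is assumed only from point masses.

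## 1. Setting and results

### 1.1 The processes

The setting is that of [9]. Let $E$ be a Lusin space and $B^+$ the set of bounded non-negative measurable functions on $E$, with supremum norm $\|\cdot\|$. Write $\langle f,\mu\rangle=\int f\,d\mu$. Let $(P_t)$ be the possibly non-conservative semigroup of the spatial motion. The process $X$ is of one of two kinds.

**Particle systems.** The states are finite counting measures. A particle at $x$ is replaced at rate $\beta(x)$, where $\beta\in B^+$, by particles at $x_1,\dots,x_N$. Expectation over these offspring is denoted by $\mathcal E_x$. Put $\mathcal D=\{f\in B^+:f\le1\}$ and

$$
\begin{aligned}
U_tf(x)&=1-\mathbb E_{\delta_x}\prod_{y\in X_t}(1-f(y)),&&f\in\mathcal D,\\
A[f](x)&=\beta(x)\,\mathcal E_x\Big[\prod_i(1-f(x_i))-1+\sum_if(x_i)\Big],&&f\in\mathcal D,\\
\mathbb V[f](x)&=\beta(x)\,\mathcal E_x\sum_{i\ne j}f(x_i)f(x_j),&&f\in B^+.
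\end{aligned}
$$

Also put $Bf(x)=\beta(x)\big(\mathcal E_x\sum_if(x_i)-f(x)\big)$.

**Superprocesses.** The states are finite measures. Put $\mathcal D=B^+$ and $U_tf(x)=-\log\mathbb E_{\delta_x}e^{-\langle f,X_t\rangle}$. The branching mechanism is $A[f]-Bf$, where $B$ is a bounded signed kernel, $c\in B^+$, and

$$
\begin{aligned}
A[f](x)&=c(x)f(x)^2+\int\big(e^{-\langle f,\nu\rangle}-1+\langle f,\nu\rangle\big)\,n(x,d\nu),\\
\mathbb V[f](x)&=2c(x)f(x)^2+\int\langle f,\nu\rangle^2\,n(x,d\nu).
\end{aligned}
$$

The mechanism $\psi+\phi$ of [9] has this form. The kernel $n$ collects the local jumps $y\delta_x$ and the non-local jumps, and $B$ collects the linear terms.

In both models $U_tf$ is the locally bounded non-negative solution of the standard evolution equation (see [8, 14])

$$
U_tf=P_tf+\int_0^tP_{t-s}\big(BU_sf-A[U_sf]\big)\,ds.\tag{1}
$$

The branching property reads $\mathbb E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle v_tf,\mu\rangle}$, where

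$$
v_tf=-\log\big(1-U_t(1-e^{-f})\big)\ \text{ for particles},\qquad v_tf=U_tf\ \text{ for superprocesses}.\tag{2}
$$

Let $T_tf(x)=\mathbb E_{\delta_x}\langle f,X_t\rangle$ be the mean semigroup. Let $\zeta$ be the time of absorption at the zero measure, so that $\{\zeta>t\}=\{X_t\neq0\}$.

### 1.2 Hypotheses and the main theorem

The hypotheses of [9] are as follows.

**(H1)** $\sup_x\mathcal E_xN^2<\infty$, respectively $\sup_x\int\langle1,\nu\rangle^2n(x,d\nu)<\infty$.

**(H2)** There are $\lambda\le0$, a strictly positive $\varphi\in B^+$ and a finite measure $\tilde\varphi$ with $T_t\varphi=e^{\lambda t}\varphi$, $\tilde\varphi T_t=e^{\lambda t}\tilde\varphi$ and $\langle\varphi,\tilde\varphi\rangle=1$. Writing $\bar f=\langle f,\tilde\varphi\rangle$, the quantity
$$\Delta_t=\sup_{0\le f\le1}\|\varphi^{-1}e^{-\lambda t}T_tf-\bar f\|$$
is bounded on $[0,\infty)$ and decays exponentially.

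**(H3)** $\mathbb P_{\delta_x}(\zeta<\infty)=1$ for every $x\in E$.

**(H4)** For some $K,M>0$ and all $f\in B^+$, $\langle\mathbb V_M[f],\tilde\varphi\rangle\ge K\bar f^{\,2}$. Here $\mathbb V_M\le\mathbb V$ is obtained by discarding offspring configurations of mass greater than $M$.

For the main theorem we need only a weak form of the critical case of (H2).

**(H2⁻)** The eigenvalue relations and normalisation in (H2) hold with $\lambda=0$, and
$$\rho(t):=\sup_{s\ge t}\ \sup_{0\le f\le1}\|T_sf-\bar f\varphi\|\longrightarrow0\qquad(t\to\infty).$$

Throughout,
$$\kappa=\tfrac12\langle\mathbb V[\varphi],\tilde\varphi\rangle .$$

**Theorem A.** *Assume (H1), (H2⁻) and $\kappa>0$. For superprocesses assume also*

**(H3′)** *$\mathbb P_\mu(\zeta<\infty)=1$ for every finite measure $\mu$.*

*Then for every initial state $\mu\ne0$, every $f\in B^+$ and every $\theta\ge0$,*

$$
\lim_{t\to\infty}t\,\mathbb P_\mu(\zeta>t)=\frac{\langle\varphi,\mu\rangle}{\kappa},\tag{K}
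$$

$$
\lim_{t\to\infty}\mathbb E_\mu\big[e^{-\theta\langle f,X_t\rangle/t}\,\big|\,\zeta>t\big]=\frac1{1+\theta\kappa\bar f}.\tag{Y}
$$

Hypothesis (H2) with $\lambda=0$ implies (H2⁻), and (H4) with $f=\varphi$ gives $\kappa>0$. So Theorem A contains Theorems 1 and 2 of [9], with one necessary correction: for superprocesses, (H3) must be read as (H3′). This is the form used in [9, §6.2]. It cannot be weakened, because (K) implies it, and Section 6 gives a superprocess satisfying (H1)–(H4) literally for which both (K) and (Y) fail.

The other two theorems of [9], on immigration, are proved in Section 5.

### 1.3 Previous work and what is new

For Galton–Watson processes, (K) and (Y) go back to Kolmogorov and Yaglom, and under a second moment condition to Kesten, Ney and Spitzer [12]. Joffe and Spitzer [11] treated finitely many types. Hering [6] treated general type spaces under a stronger positivity condition on the mean semigroup; see also [1]. Superprocesses with local branching were treated by Ren, Song and Zhang [17]. Proofs by spine decomposition were given by Powell [15] for branching diffusions and by Ren, Song and Sun [16] for superprocesses.

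In the present setting, Harris, Horton, Kyprianou and Wang [5] proved (K) and (Y) for bounded offspring numbers, and [9] extended this to finite variance. The later paper [2] allows infinite variance. It uses a spine decomposition, and assumes extinction and the stronger condition that $T_tf/(\bar f\varphi)\to1$ uniformly in $f$ and $x$. The recent paper [10] takes (K) and (Y) from [9], keeps (H3) and (H4), and remarks that (H3) seems difficult to prove in general.

The analytic proofs study the reciprocal of $\langle U_tf,\tilde\varphi\rangle$, so they need relative error estimates. In [9] these come from:

- a lower bound of order $1/t$, using a change of measure and the moment asymptotics of [4];
- a uniform extinction lemma, using (H3);
- an upper bound of order $1/t$, using (H4);
- a ratio estimate.

The analysis of the reciprocal is then carried out separately for the Kolmogorov, Yaglom and gamma limits.

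Our proof uses none of these four steps. We first treat data of size $1/t$ over times of order $t$, where absolute error estimates suffice (Section 3). The key new step is that this limit and the concavity of $U_t$ give the $O(1/t)$ survival bound through a single chain of inequalities, (9) below. As a result, (H4) reduces to $\kappa>0$, and for particle systems (H3) becomes a conclusion.

Some ingredients are borrowed. Lemma 1 is standard, and we prove it for completeness. Proposition 2 is a form of Feller's diffusion approximation [3]. The plan of combining a scaling limit with an $O(1/t)$ bound obtained by induction on scales appears, for high-dimensional models, in van der Hofstad and Holmes [7], who build on Kozma and Nachmias [13]. No limit theorem from the literature is used below.

## 2. Elementary facts

**Lemma 1.** *Assume (H1), and let $f\in\mathcal D$.*

*(a) $U_t$ is order preserving, and $U_t(\varepsilon f)\ge\varepsilon U_tf$ for $0\le\varepsilon\le1$.*

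*(b) $0\le A[f]\le\frac12\mathbb V[f]\le C\|f\|^2$. If $h_t\to h$ in $(B^+,\|\cdot\|)$ as $t\to\infty$, then $t^2A[h_t/t]\to\frac12\mathbb V[h]$ pointwise.*

*(c) $\|T_t1\|\le e^{\|B\|t}$, and*

$$
U_tf=T_tf-\int_0^tT_{t-s}A[U_sf]\,ds.\tag{3}
$$

*In particular $0\le U_tf\le T_tf$.*

*Proof.* For $z_1,\dots,z_m\in[0,1]$, the polynomial $p(r)=\prod_i(1-rz_i)$ satisfies
$$p''(r)=\sum_{i\ne j}z_iz_j\prod_{k\ne i,j}(1-rz_k)\ge0,\qquad 0\le r\le1 .$$

(a) Monotonicity is clear. For particles, convexity of $p$ gives $1-p(\varepsilon)\ge\varepsilon(1-p(1))$. For superprocesses, use Jensen's inequality $\mathbb E[Z^\varepsilon]\le(\mathbb EZ)^\varepsilon$ with $Z=e^{-\langle f,X_t\rangle}$.

(b) Insert the Taylor formulas
$$p(1)-p(0)-p'(0)=\int_0^1(1-r)p''(r)\,dr,\qquad e^{-y}-1+y=y^2\int_0^1(1-r)e^{-ry}\,dr$$
into the definitions of $A$. The bounds follow at once. The limit follows at each $x$ by dominated convergence and (H1).

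(c) Since $A\ge0$, equation (1) and Gronwall's inequality give $\|U_tf\|\le e^{\|B\|t}\|f\|$. As $\varepsilon\downarrow0$ we have $\varepsilon^{-1}U_t(\varepsilon f)\uparrow T_tf$. This gives the bound on $T_t$ and, by (1) and (b),
$$T_tf=P_tf+\int_0^tP_{t-s}BT_sf\,ds .$$
By this identity and Fubini's theorem, the right side $z_t$ of (3) satisfies
$$z_t=P_tf+\int_0^tP_{t-s}\big(Bz_s-A[U_sf]\big)\,ds .$$
Subtracting (1) and applying Gronwall's inequality gives $z_t=U_tf$. ∎

## 3. The scaling limit

**Proposition 2.** *Assume (H1) and (H2⁻). If $f_t\to f$ in $(B^+,\|\cdot\|)$, then for each $\tau>0$, uniformly on $E$,*

$$
t\,U_{\tau t}(f_t/t)\longrightarrow\frac{\bar f}{1+\kappa\tau\bar f}\,\varphi\qquad(t\to\infty).\tag{4}
$$

*Proof.* For large $t$ we have $f_t/t\in\mathcal D$. Put
$$w_t(\tau)=tU_{\tau t}(f_t/t),\qquad g_t(\tau)=t^2A[w_t(\tau)/t],\qquad a_t(\tau)=\langle w_t(\tau),\tilde\varphi\rangle .$$
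By (H2⁻) and Lemma 1(c), $\sup_s\|T_s1\|$ and $\rho(0)$ are finite. So by Lemma 1(b) and (c), the non-negative functions $f_t$, $w_t(\tau)$ and $g_t(\tau)$ are bounded by one constant $C$, for all $\tau\ge0$ and all large $t$.

Rescaling time in (3), and then integrating against $\tilde\varphi$, gives

$$
w_t(\tau)=T_{\tau t}f_t-\int_0^\tau T_{(\tau-\sigma)t}\,g_t(\sigma)\,d\sigma,\qquad
a_t(\tau)=\bar f_t-\int_0^\tau\langle g_t(\sigma),\tilde\varphi\rangle\,d\sigma.\tag{5}
$$

Subtract $\varphi$ times the second identity from the first. For $\tau>0$ this yields

$$
\|w_t(\tau)-a_t(\tau)\varphi\|\le C\rho(\tau t)+C\int_0^\tau\rho(\sigma t)\,d\sigma\longrightarrow0.\tag{6}
$$

The real functions $a_t$ are uniformly bounded and, by (5), uniformly Lipschitz. By Arzelà–Ascoli, every sequence $t\to\infty$ has a subsequence along which $a_t$ converges pointwise to a continuous function $a$. Along it, for each $\sigma>0$, we have $w_t(\sigma)\to a(\sigma)\varphi$ uniformly by (6). Hence $g_t(\sigma)\to\frac12a(\sigma)^2\mathbb V[\varphi]$ pointwise by Lemma 1(b). Bounded convergence in (5) gives
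$$a(\tau)=\bar f-\kappa\int_0^\tau a(\sigma)^2\,d\sigma .$$
The only solution is $a(\tau)=\bar f/(1+\kappa\tau\bar f)$. The limit therefore does not depend on the subsequence, and (6) gives (4). ∎

The same limit holds for $v$: for $f\in B^+$ and $\tau>0$, uniformly on $E$,

$$
t\,v_{\tau t}(f/t)\longrightarrow\frac{\bar f}{1+\kappa\tau\bar f}\,\varphi.\tag{7}
$$

For superprocesses this is (4). For particles, apply (4) with $f_t=t(1-e^{-f/t})$, and use (2) together with $-\log(1-y)=y+O(y^2)$.

## 4. Proof of Theorem A

Put
$$u_t(x)=\mathbb P_{\delta_x}(X_t\ne0)\ \text{ for particles},\qquad u_t(x)=-\log\mathbb P_{\delta_x}(X_t=0)\ \text{ for superprocesses}.$$
Then $u_t$ is non-increasing in $t$, and $U_tf\le u_t$ for all $f\in\mathcal D$. By the branching property,

$$
\mathbb P_\mu(X_t=0)=\prod_{x\in\mu}(1-u_t(x)),\qquad\text{respectively}\qquad\mathbb P_\mu(X_t=0)=e^{-\langle u_t,\mu\rangle}.\tag{8}
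$$

There is a $t_0$ with $\|u_{t_0}\|<\infty$. For particles this is trivial. If it failed for a superprocess, we could choose points $x_k$ with $u_k(x_k)\ge2^k$. Then $\mu=\sum_{k\ge1}2^{-k}\delta_{x_k}$ would have $\langle u_t,\mu\rangle=\infty$ for all $t$, contradicting (H3′).

By (8) and the Markov property, $u_{s+t}=U_tu_s$ for $s\ge t_0$.

**Step 1: $t\|u_t\|$ is bounded for large $t$.** Let $b=2\|\varphi\|/\kappa$. By (4),
$$\lim_{t\to\infty}t\|U_t(b/t)\|<\|\varphi\|/\kappa=b/2 .$$
So there is $t_1\ge\max\{t_0,b\}$ such that $U_t(b/t)\le b/(2t)$ for all $t\ge t_1$.

For such $t$, put $m(t)=\max\{b,\,t\|u_t\|\}$ and $\varepsilon=b/m(t)$. Then $\varepsilon\le1$ and $\varepsilon u_t\le b/t$, so Lemma 1(a) gives

$$
\varepsilon u_{2t}=\varepsilon\,U_tu_t\le U_t(\varepsilon u_t)\le U_t(b/t)\le\frac b{2t}.\tag{9}
$$

Hence $m(2t)\le m(t)$. Since $m$ is bounded on $[t_1,2t_1]$, it is bounded on $[t_1,\infty)$, say by $L$.

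**Step 2: Kolmogorov's estimate.** Fix $R>0$ and $\eta\in(0,1)$. For large $t$,
$$U_t(R\varphi/t)\le u_t=U_{(1-\eta)t}\,u_{\eta t}\le U_{(1-\eta)t}\Big(\frac{L}{\eta t}\Big).$$
Multiply by $t$ and apply (4) on both sides. The limit in (4) is at most $\varphi/(\kappa\tau)$, whatever $f$ is. Therefore, uniformly on $E$,
$$\frac R{1+\kappa R}\,\varphi-o(1)\le tu_t\le\frac{\varphi}{\kappa(1-\eta)}+o(1).$$
Letting $R\to\infty$ and $\eta\to0$ shows that $\|tu_t-\varphi/\kappa\|\to0$. Now (K) follows from (8).

**Step 3: Yaglom's limit.** The variable $1-e^{-\theta\langle f,X_t\rangle/t}$ vanishes on $\{X_t=0\}$. By (7) and (K),
$$
\mathbb E_\mu\big[1-e^{-\theta\langle f,X_t\rangle/t}\,\big|\,\zeta>t\big]
=\frac{t\big(1-e^{-\langle v_t(\theta f/t),\mu\rangle}\big)}{t\,\mathbb P_\mu(\zeta>t)}
\longrightarrow\frac{\theta\kappa\bar f}{1+\theta\kappa\bar f}.
$$
This is (Y). ∎

## 5. Immigration

Both immigration mechanisms of [9] have the form
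$$H[f]=\langle f,\upsilon\rangle+\int\big(1-e^{-\langle f,\nu\rangle}\big)\,\Upsilon(d\nu),$$
where $\upsilon$ is a finite measure and $\int(1\wedge\langle1,\nu\rangle)\,\Upsilon(d\nu)<\infty$. For particles, $\upsilon=0$ and $\Upsilon$ is the arrival rate times the law of an immigrant group.

The process with immigration is defined in [9] as
$$Y_t=X_t+\sum_{s_i\le t}X^i_{t-s_i}.$$
Here $(s_i,X^i)$ is a Poisson point process independent of $X$. Its intensity is $ds\otimes\mathbf N$, where $\mathbf N[1-e^{-\langle f,X_s\rangle}]=H[v_sf]$. Campbell's formula gives

$$
-\log\mathbb E_\mu e^{-\langle f,Y_t\rangle}=\langle v_tf,\mu\rangle+\int_0^tH[v_sf]\,ds.\tag{10}
$$

Under (H2), Jensen's inequality gives

$$
v_tf\le T_tf\le C_0\|f\|e^{\lambda t}\varphi,\qquad\text{where } C_0=\tilde\varphi(E)+\sup_t\Delta_t.\tag{11}
$$

**Theorem B** ([9, Theorem 3]). *Assume (H1) and (H2) with $\lambda=0$, and let $I=\langle\varphi,\upsilon\rangle+\int\langle\varphi,\nu\rangle\,\Upsilon(d\nu)$. For any initial state $\mu$, the variables $\langle f,Y_t\rangle/t$ converge in law for every $f\in B^+$ if and only if $I<\infty$. In that case, for $\theta\ge0$,*
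$$\lim_{t\to\infty}\mathbb E_\mu e^{-\theta\langle f,Y_t\rangle/t}=(1+\theta\kappa\bar f)^{-I/\kappa},$$
*where the right side means $e^{-\theta I\bar f}$ if $\kappa=0$.*

*Proof.* Absorb $\theta$ into $f$ and apply (10) to $f/t$. The first term tends to $0$ by (11). With $h_t(\tau)=tv_{\tau t}(f/t)$, the second term equals

$$
\int_0^1\Big(\langle h_t(\tau),\upsilon\rangle+\int t\big(1-e^{-\langle h_t(\tau),\nu\rangle/t}\big)\,\Upsilon(d\nu)\Big)\,d\tau.\tag{12}
$$

By (7), $h_t(\tau)\to\bar f\varphi/(1+\kappa\tau\bar f)$ uniformly on $E$. By (11), $h_t(\tau)\le C_0\|f\|\varphi$. If $I<\infty$, dominated convergence shows that (12) tends to
$$I\int_0^1\frac{\bar f\,d\tau}{1+\kappa\tau\bar f},$$
which gives the stated limit. If $I=\infty$ and $\bar f>0$, Fatou's lemma shows that (12) tends to infinity. Then $\langle f,Y_t\rangle/t\to\infty$ in probability. ∎

**Theorem C** ([9, Theorem 4]). *Assume (H1) and (H2) with $\lambda<0$, and put $J(r)=\int_0^rH[z\varphi]\,dz/z$. For any initial state $\mu$, the following are equivalent:*

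1. *$Y_t$ converges in law to a finite random measure $Y_\infty$;*
2. *$J(r)<\infty$ for some $r>0$;*
3. *$\int\log(1+\langle\varphi,\nu\rangle)\,\Upsilon(d\nu)<\infty$.*

*In that case $\mathbb E e^{-\langle f,Y_\infty\rangle}=\exp\big(-\int_0^\infty H[v_sf]\,ds\big)$.*

*Proof.* As in [9], we compare $v_t$ with exponentially decaying multiples of $\varphi$. By a change of variables and Tonelli's theorem,
$$|\lambda|\int_0^\infty H[re^{\lambda s}\varphi]\,ds=J(r)=r\langle\varphi,\upsilon\rangle+\int\Upsilon(d\nu)\int_0^{r\langle\varphi,\nu\rangle}\frac{1-e^{-y}}y\,dy .$$
The last integrand lies between $1/(1+y)$ and $2/(1+y)$. So conditions 2 and 3 are equivalent, and $J$ is either finite for all $r>0$ or infinite for all $r>0$.

Suppose $J$ is finite, and set $Y_\infty=\sum_iX^i_{s_i}$. By Campbell's formula and (11), its Laplace exponent is
$$\int_0^\infty H[v_sf]\,ds\le J(C_0\|f\|)/|\lambda| .$$
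This tends to $0$ with $\|f\|$, so $Y_\infty$ is almost surely finite. Reversing the arrival times in $[0,t]$ shows that $Y_t-X_t$ has the law of $\sum_{s_i\le t}X^i_{s_i}$, which increases to $Y_\infty$. Also $\mathbb E_\mu\langle1,X_t\rangle\to0$ by (11). This proves condition 1 and the formula.

Suppose $J$ is infinite. By (11) at $t=0$ we have $1\le C_0\varphi$, so $\frac12\mathbb V[\varphi]\le C_1\varphi$ for some $C_1$. Since $U_s(\varepsilon\varphi)\le\varepsilon e^{\lambda s}\varphi$, Lemma 1(b) and (3) give, for small $\varepsilon>0$,
$$
v_t1\ge U_t(\varepsilon\varphi)\ge\varepsilon e^{\lambda t}\varphi-C_1\varepsilon^2\int_0^te^{2\lambda s}\,T_{t-s}\varphi\,ds
\ge\Big(\varepsilon-\frac{C_1\varepsilon^2}{|\lambda|}\Big)e^{\lambda t}\varphi\ge\frac\varepsilon2e^{\lambda t}\varphi .
$$
Hence $\int_0^\infty H[v_s1]\,ds\ge J(\varepsilon/2)/|\lambda|=\infty$. By (10), $\langle1,Y_t\rangle\to\infty$ in probability, so condition 1 fails. ∎

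## 6. Remarks on the hypotheses

Nothing in this section is needed for the proofs above.

**Extinction of particle systems.** Under (H1) and (H2⁻), hypothesis (H3) is equivalent to $\kappa>0$. Theorem A shows that $\kappa>0$ implies (H3). Conversely, suppose $\kappa=0$. Since $\varphi>0$, we have $\mathbb V[1]=0$ almost everywhere with respect to $\tilde\varphi$. As $u_t=U_t1$, equation (3) gives $\langle u_t,\tilde\varphi\rangle=\tilde\varphi(E)$ for all $t$. So (H3) fails, by dominated convergence.

**(H4) is strictly stronger than $\kappa>0$.** Take two types. At rate one, a type 1 particle is replaced by zero or two particles of type 2, with equal probabilities. A type 2 particle changes to type 1 at rate one. Then $\varphi=1$, $\tilde\varphi$ is uniform, and $\langle\mathbb V[f],\tilde\varphi\rangle=f(2)^2/2$. Theorem A applies with $\kappa=1/4$, but (H4) fails for $f=\mathbf 1_{\{1\}}$.

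**For superprocesses, (H3) cannot replace (H3′).** Let $E=[0,\infty)\cup\{o\}$, with $o$ isolated. The motion drifts right at unit speed and jumps at rate one to $o$, where it stays. Thus
$$P_tf(x)=e^{-t}f(x+t)+(1-e^{-t})f(o),\qquad P_tf(o)=f(o).$$
Take $B=0$ and $A[f]=cf^2$, where
$$c(o)=1,\qquad c(x)=\frac{e^{-x}}{1+x}\quad(x\ge0).$$
Then $T_t=P_t$, $\varphi=1$, $\tilde\varphi=\delta_o$, $\Delta_t\le e^{-t}$ and $\langle\mathbb V_M[f],\tilde\varphi\rangle=2\bar f^{\,2}$. So (H1), (H2) and (H4) hold, with $\lambda=0$ and $\kappa=1$.

For $f=\theta\mathbf 1_{[0,\infty)}$, substitution shows that the solution of (1) is
$$U_tf(o)=0,\qquad U_tf(x)=\Big(\frac{e^t}\theta+\int_0^tc(x+s)e^s\,ds\Big)^{-1}\quad(x\ge0).$$
Letting $\theta\to\infty$ gives
$$\mathbb P_{\delta_x}\big(X_t([0,\infty))=0\big)=\exp\Big(-e^x\Big/\log\frac{1+x+t}{1+x}\Big),$$
which tends to $1$ as $t\to\infty$. Once all the mass is at $o$, it evolves as a critical Feller diffusion and dies out almost surely. Hence (H3) holds. However,
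$$\mathbb P_{\delta_0}(\zeta>t)\ge1-e^{-1/\log(1+t)}\sim\frac1{\log t},$$
so (K) fails even for $\mu=\delta_0$. Moreover, $\mathbb E_{\delta_0}\langle1,X_t\rangle=1$, so the conditional mean of $\langle1,X_t\rangle/t$ given survival is $O(t^{-1}\log t)$. Thus (Y) fails as well.
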